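\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cm}{{\rm CM}}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dof}{dof}

\title[Symmetry-forced rigidity in three dimensions]{Generic symmetry-forced rigidity in three dimensions: wallpaper groups and symbolic determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
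We show that deciding generic symmetry-forced rigidity in $\R^3$ is polynomial-time equivalent to symbolic determinant identity testing when the symmetry group is any wallpaper group other than $p1$, and more generally for 73 of the 80 layer groups. This follows from a universality theorem: the row matroid of every matrix of linear forms is a minor of the rigidity matroid of a gain graph of polynomial size. In particular, the symmetric problem in three dimensions contains the ordinary rigidity problem in all dimensions at once, and a Laman-type theorem for any one of these groups would imply new circuit lower bounds. This is in contrast with the plane, and with the recently solved case of three-dimensional frameworks without symmetry.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{framework} in $\R^d$ is a graph together with a placement $p$ of its vertices in $\R^d$. Each edge is regarded as a bar of fixed length, and the framework is \emph{rigid} if every continuous motion of the vertices that respects the bars comes from isometries of $\R^d$. For a given finite graph, almost all placements behave in the same way, so one may ask which graphs are \emph{generically rigid}. In the plane, the answer is a condition on the numbers of edges in subgraphs, due to Pollaczek-Geiringer \cite{PG} and Laman \cite{Laman}. The three-dimensional case was settled only very recently. Jackson and Tanigawa \cite{JT} proved Graver's maximality conjecture, which together with the rank formula of Clinch, Jackson and Tanigawa \cite{CJT} gives a good characterization. A deterministic algorithm followed in \cite{Alg}.

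\begin{thm}[\cite{CJT,JT,Alg}]\label{thm:known}
Generic rigidity of graphs in $\R^3$ has a good characterization and can be decided in deterministic polynomial time.
\end{thm}

The frameworks that arise in crystallography and engineering are seldom generic, because they are invariant under a group $\cS$ of isometries. Such a framework is \emph{symmetry-forced rigid} if it has no nontrivial motion that keeps the symmetry. When $\cS$ acts freely on the vertices, the framework is described by an \emph{$\cS$-gain graph}, which has one vertex for each orbit of joints and one arc, labeled by an element of $\cS$, for each orbit of bars. The basic problem is to describe the gain graphs that are rigid when one joint in each orbit is placed generically.

Much is known in the plane. Ross \cite{Ross} treated fixed lattices of translations. Malestein and Theran \cite{MT1,MT2} treated rotations, reflections and orientation-preserving wallpaper groups with flexible lattices, and Jord\'an, Kaszanitzky and Tanigawa \cite{JKT} treated cyclic and odd dihedral groups. Bernstein \cite{Bernstein} gave a single counting theorem for all groups of translations and rotations, by writing the relevant variety as a Hadamard product of two affine spaces. He pointed to the lack of such a factorization in $\R^3$ as a reason why that case is harder. Some orientation-reversing wallpaper groups are handled by Esson, Kastis and Schulze \cite{EKS}, who note that no characterization is available in dimension three or more for any symmetry group. For body-bar frameworks, on the other hand, counting theorems hold in every dimension under crystallographic symmetry \cite{Tanigawa}. After Theorem~\ref{thm:known}, it is natural to hope that the planar theory can be carried over to $\R^3$.

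Our main result, Theorem~\ref{thm:main}, shows what this would take. Let $\cS$ be a wallpaper group other than $p1$, acting on $\R^3=\R^2\times\R$ through the first factor. Its frameworks are the doubly periodic sheets and slabs with that symmetry. We prove that every matrix of linear forms can be converted, in polynomial time, into an $\cS$-gain graph whose number of degrees of freedom is the dimension of the kernel of the matrix. Deciding generic rigidity is therefore equivalent to Edmonds' problem of deciding whether a symbolic determinant vanishes identically \cite{Edmonds}. By a theorem of Kabanets and Impagliazzo \cite{KI}, any criterion that supplies short, checkable reasons for flexibility, as Laman's count does, would prove circuit lower bounds that are far out of reach at present. The same holds for 73 of the 80 layer groups. It also holds for every non-Abelian group in Bernstein's theorem, discrete or not, except those whose rotations are half-turns about collinear points.

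The proof rests on two observations. First, a pair of bars whose gains differ by a translation imposes a linear condition with \emph{constant} coefficients. Translations in three coplanar directions then let us add and copy the horizontal components of velocities. Second, if $g$ is a joint and $\gamma\in\cS$ is a rotation or a glide reflection, then the segment from $g$ to $\gamma g$ is horizontal and has generic slope. A joint that is barred to both ends of this segment has horizontal velocity perpendicular to it. In the plane such a joint could not move at all, but in space the vertical velocity absorbs the second constraint. Since arbitrarily many joints can be attached to the same segment, its slope is a variable by which we can multiply as often as we like.

The use of parallel lines to perform addition goes back to von Staudt, and is familiar from universality theorems for linkages such as \cite{KM}. Those theorems rely on specially chosen bar lengths. Here all joints are generic, and the coincidences are supplied by the group. The theorem does not cover finite groups, groups with only one direction of translation, or the remaining seven layer groups. We do not know whether Theorem~\ref{thm:known} extends to those.

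Section~\ref{sec:prelim} recalls the background on gain graphs and symbolic matrices. Section~\ref{sec:computing} builds gain graphs that add and multiply. Section~\ref{sec:main} states the main theorem, derives its consequences, and proves it. It ends with Proposition~\ref{prop:blowup}, which shows unconditionally that the flexes we construct can disappear when coordinates are allowed not to commute. Without symmetry, the fact that this does not happen is the basis of the algorithm in \cite{Alg}.

\section{Gain graphs, infinitesimal motions, and symbolic matrices}\label{sec:prelim}

\subsection{Gain graphs and their motions}
Throughout, $\cS$ is a group of isometries of $\R^3$, and $\bar\gamma$ denotes the linear part of $\gamma\in\cS$. An \emph{$\cS$-gain graph} $G$ consists of a finite vertex set $V(G)$ and a finite set $A(G)$ of \emph{arcs} $(u,v,\gamma)$ with $u,v\in V(G)$ and $\gamma\in\cS$. We call $\gamma$ the \emph{gain}, and we identify $(u,v,\gamma)$ with $(v,u,\gamma^{-1})$. Given a placement $p:V(G)\to\R^3$, this arc stands for the orbit of the bar joining $p_u$ to $\gamma p_v$. A statement holds for \emph{generic} $p$ if it holds on a nonempty Zariski-open set of placements.

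An \emph{infinitesimal motion} of $(G,p)$ is a function $m:V(G)\to\R^3$ such that
\begin{equation}\label{eq:motion}
\langle p_u-\gamma p_v,\ m_u-\bar\gamma m_v\rangle=0\qquad\text{for all }(u,v,\gamma)\in A(G).
\end{equation}
The coefficient matrix $R(G,p)$ of this system is the \emph{orbit rigidity matrix} \cite{SW}. Up to a factor of two, it is the Jacobian of the map sending $p$ to the squared lengths $\|p_u-\gamma p_v\|^2$. We write $\cM(G)$ for its row matroid at generic $p$. In the notation of \cite{Bernstein}, this is the restriction to $A(G)$ of the algebraic matroid of the symmetric Cayley--Menger variety $\cm^\cS_n$, where $n=|V(G)|$.

An \emph{infinitesimal isometry} is a vector field $X(x)=Sx+a$ with $S$ skew-symmetric. It is \emph{invariant} if $X(\gamma x)=\bar\gamma X(x)$ for all $\gamma\in\cS$ and all $x$. Let $c=c(\cS)$ be the dimension of the space of invariant infinitesimal isometries. Each of them gives a solution $m_v=X(p_v)$ of \eqref{eq:motion}, and these solutions are called \emph{trivial}. If $n\ge4$ and $p$ is generic, the trivial motions form a space of dimension $c$. The number of \emph{degrees of freedom} of $G$ is then
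\[
\dof(G):=3n-c-\rank\cM(G).
\]
We say that $G$ is \emph{generically rigid} if $\dof(G)=0$, and \emph{generically flexible} otherwise. A generically rigid gain graph with exactly $3n-c$ arcs is \emph{minimally} generically rigid. The next lemma shows that rigid gain graphs exist, so that this agrees with the definition in \cite{Bernstein} by spanning sets of $\cM(\cm_n^\cS)$.

\begin{lemma}\label{lem:base}
There is a loopless, minimally generically rigid $\cS$-gain graph $B$ on four vertices. Repeatedly adding a new vertex, joined to three vertices of $B$ by arcs of gain $\id$, preserves minimal generic rigidity.
\end{lemma}
\begin{proof}
Infinitesimal isometries form a finite-dimensional space. Hence there is a finite set $F\subseteq\cS$, containing $\id$, such that invariance under $F$ implies invariance under $\cS$. Consider all arcs $(i,j,\gamma)$ with $i\ne j$ in $\{1,2,3,4\}$ and $\gamma\in F$, and let $m$ be an infinitesimal motion at a generic placement. The arcs of gain $\id$ form a tetrahedron, so $m_i=X(p_i)$ for some infinitesimal isometry $X$. Fix $\gamma\in F$ and put $Y(x):=X(\gamma x)-\bar\gamma X(x)$. Since $\langle x-x',X(x)-X(x')\rangle=0$ for all $x,x'$, equation \eqref{eq:motion} becomes
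\[
\langle p_i-\gamma p_j,\ Y(p_j)\rangle=0\qquad(i\neq j).
\]
For fixed $j$, the three vectors $p_i-\gamma p_j$ are linearly independent. Thus the affine map $Y$ vanishes at four affinely independent points, and so $Y=0$. This shows that $m$ is trivial. Take for $A(B)$ a maximal independent set of these arcs.

For the second statement, the three equations at a new vertex determine its velocity uniquely from the velocities on $B$.
\end{proof}

\subsection{Symbolic matrices}
A \emph{symbolic matrix} is a matrix whose entries are affine-linear polynomials with integer coefficients in indeterminates $x_1,\dots,x_k$. \emph{Symbolic determinant identity testing} (SDIT) is the problem of deciding whether a given square symbolic matrix has determinant zero. It can be solved in randomized polynomial time by evaluating at a random point. It is not known to lie in $\mathsf{P}$, or even in $\mathsf{NP}$, and the following theorem explains the difficulty.

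\begin{thm}[\cite{KI}]\label{thm:KI}
If the set of square symbolic matrices with determinant zero belongs to $\mathsf{NP}$, then either $\mathsf{NEXP}\not\subseteq\mathsf{P}/\mathrm{poly}$, or the permanent has no arithmetic formulas of polynomial size.
\end{thm}

It will be convenient to present matrices in the following, more general, way.

\begin{defn}
A \emph{program} of length $s$ is a sequence $f_1,\dots,f_s$ of linear forms in $y_1,\dots,y_N$ with coefficients in $\Z[x_1,\dots,x_k]$. It begins with $y_1,\dots,y_N$, and each later term is specified as $f_a+f_b$, $f_a-f_b$ or $x_lf_a$ for earlier terms $f_a,f_b$. The program \emph{computes} an $M\times N$ matrix $T$ if each of the $M$ entries of the vector $Ty$ is a designated term of the sequence.
\end{defn}

Integer multiples can be formed by repeated doubling, so a program computing a given symbolic matrix can be written down in polynomial time. The rank and the row matroid of $T$ are always taken over $\Q(x_1,\dots,x_k)$.

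\section{Computing with velocities}\label{sec:computing}

This section constructs gain graphs that execute programs. We begin with the groups to which the construction applies.

\begin{defn}\label{defn:type}
A group $\cS$ of isometries of $\R^3$ is \emph{of wallpaper type} if it contains
\begin{enumerate}
\item translations by two linearly independent vectors $t_1,t_2$, and
\item an element $\gamma$ that is not a translation and satisfies $x-\gamma x\in H$ for all $x\in\R^3$, where $H$ is the linear span of $t_1$ and $t_2$.
\end{enumerate}
\end{defn}

\begin{ex}\label{ex:groups}
Let a group of isometries of $\R^2$ act on $\R^2\times\R$ through the first factor. It is of wallpaper type if its translations span the plane and it does not consist of translations alone. This includes every wallpaper group other than $p1$.

A \emph{layer group} is a discrete group of isometries of $\R^3$ whose translations form a lattice of rank two. The elements of a layer group that preserve every plane parallel to the lattice form a subgroup of index at most two, which acts on these planes as a wallpaper group. The layer group is of wallpaper type unless this wallpaper group is $p1$. That happens only when the point group is trivial or is generated by one element of order two that reverses the normal direction. In the standard list \cite{ITE} of 80 layer groups, the exceptions are
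\[
p1,\quad p\bar1,\quad p11m,\quad p11a,\quad p211,\quad p2_111,\quad c211 .
\]
\end{ex}

For the rest of the section, fix $\cS$, $t_1$, $t_2$, $\gamma$ and $H$ as in Definition~\ref{defn:type}. Put $t_3:=-t_1-t_2$, and let $\tau_i\in\cS$ be the translation by $t_i$. For an infinitesimal motion $m$ and a vertex $v$, define the three \emph{readings}
\[
r_i(v):=\langle t_i,m_v\rangle\qquad(i=1,2,3).
\]
They satisfy $r_1(v)+r_2(v)+r_3(v)=0$, and any two of them determine the orthogonal projection of $m_v$ to $H$.

\subsection{Sliders}
Let $u\ne v$ be vertices of a gain graph. To \emph{add the slider} $L_i(u,v)$ is to add a new vertex $w$ and the four arcs
\[
(w,u,\id),\qquad(w,u,\tau_i),\qquad(w,v,\id),\qquad(w,v,\tau_i).
\]
The last of these is the \emph{closing arc} of the slider.

\begin{lemma}\label{lem:slider}
Let $p$ be generic. For any $m_u,m_v\in\R^3$, exactly one vector $m_w$ satisfies \eqref{eq:motion} on the first three arcs of $L_i(u,v)$. For this $m_w$, the left side of \eqref{eq:motion} on the closing arc equals $r_i(v)-r_i(u)$. Hence adding $L_i(u,v)$ imposes precisely the condition $r_i(u)=r_i(v)$.
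\end{lemma}
\begin{proof}
Subtracting the second equation from the first, we see that the first three equations are equivalent to
\[
\langle p_w-p_u,m_w-m_u\rangle=0,\qquad\langle t_i,m_w-m_u\rangle=0,\qquad\langle p_w-p_v,m_w-m_v\rangle=0.
\]
The vectors $p_w-p_u$, $t_i$ and $p_w-p_v$ are linearly independent, so there is a unique solution $m_w$. On the closing arc we then have
\[
\langle p_w-p_v-t_i,\ m_w-m_v\rangle=-\langle t_i,m_w-m_v\rangle=-\langle t_i,m_u-m_v\rangle.\qedhere
\]
\end{proof}

\subsection{Slopes}
Since $x-\gamma x\in H$, there are affine functions $\alpha,\beta:\R^3\to\R$ with
\begin{equation}\label{eq:chord}
x-\gamma x=\alpha(x)t_1+\beta(x)t_2 .
\end{equation}

\begin{lemma}\label{lem:slope}
The element $\gamma$ can be chosen so that $\sigma:=-\alpha/\beta$ is a nonconstant rational function.
\end{lemma}
\begin{proof}
Let $D\subseteq H$ be the image of the affine map $x\mapsto x-\gamma x$. As $\gamma$ is not a translation, $D$ is a line or all of $H$. The functions $\alpha$ and $\beta$ are linearly dependent only if $D$ is a line through the origin. In that case choose $i\in\{1,2\}$ with $t_i\notin D$, and replace $\gamma$ by $\tau_i\gamma$. This replaces $D$ by the line $D-t_i$, which misses the origin.
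\end{proof}

We fix such a choice of $\gamma$. The \emph{ground} is the gain graph obtained from the graph $B$ of Lemma~\ref{lem:base} by adding vertices $g_1,\dots,g_k$, each joined to three vertices of $B$ by arcs of gain $\id$. It is minimally generically rigid. We call $g_1,\dots,g_k$ the \emph{anchors}, and we fix a vertex $o$ of $B$. For a placement $p$, put
\[
\sigma(p):=\bigl(\sigma(p_{g_1}),\dots,\sigma(p_{g_k})\bigr)\in\R^k .
\]
The coordinates of $\sigma(p)$ are nonconstant functions of disjoint sets of variables. Therefore
\begin{equation}\label{eq:dominant}
\text{if }h\in\Z[x_1,\dots,x_k]\text{ is nonzero, then }h(\sigma(p))\ne0\text{ for generic }p.
\end{equation}

If $G$ contains the ground, let $K(G,p)$ be the space of infinitesimal motions of $(G,p)$ that vanish on the ground. For generic $p$, any infinitesimal motion agrees on the ground with a unique trivial motion. Thus
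\begin{equation}\label{eq:split}
\ker R(G,p)=\{\text{trivial motions}\}\oplus K(G,p).
\end{equation}

\subsection{Machines}
\begin{defn}
A \emph{machine with inputs $u_1,\dots,u_N$} is a gain graph $G$ that contains the ground and the vertices $u_j$, has exactly $3|V(G)|-c-N$ arcs, and is such that
\[
K(G,p)\to\R^N,\qquad m\mapsto y(m):=\bigl(r_1(u_1),\dots,r_1(u_N)\bigr)
\]
is an isomorphism for generic $p$. Let $f(x,y)$ be a linear form in $y_1,\dots,y_N$ with coefficients in $\Z[x_1,\dots,x_k]$. A vertex $v$ \emph{holds $f$ in position $i$} if, for generic $p$, we have $r_i(v)=f(\sigma(p),y(m))$ for all $m\in K(G,p)$.
\end{defn}

By \eqref{eq:split}, the orbit rigidity matrix of a machine has a kernel of dimension $c+N$ at generic $p$. So the arcs of a machine are independent. Note also that $o$ holds $0$ in every position.

\begin{lemma}\label{lem:steps}
\begin{enumerate}[(a)]
\item\label{it:input} There is a machine with $2N$ vertices outside the ground in which $u_j$ holds $y_j$ in position $1$ for each $j$.
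\item\label{it:add} Let $\{i,j,h\}=\{1,2,3\}$. Suppose that, in some machine, $v$ holds $f$ in position $i$ and $v'$ holds $f'$ in position $j$. By adding three vertices and nine arcs, we obtain a machine in which a new vertex holds $-f-f'$ in position $h$.
\item\label{it:mult} Suppose that, in some machine, $v$ holds $f$ in position $1$, and let $1\le l\le k$. By adding two vertices and six arcs, we obtain a machine in which a new vertex holds $x_lf$ in position $2$.
\end{enumerate}
In \ref{it:add} and \ref{it:mult}, the old vertices continue to hold the same forms.
\end{lemma}
\begin{proof}
Let $p$ be generic, and consider motions that vanish on the ground. Suppose that a new vertex $u$ is joined to a ground vertex $g$ by the arc $(u,g,\id)$. This arc says that $m_u$ is orthogonal to $p_u-p_g$. Since $p_u-p_g\notin H$, we have the following.
\begin{itemize}
\item[($*$)] Subject to this arc, any two of the readings at $u$ can be prescribed arbitrarily, and they determine $m_u$.
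\end{itemize}
By Lemma~\ref{lem:slider}, the velocity of the middle vertex of a slider is determined by the velocities of its ends, so we need not mention it again.

\ref{it:input} For each $j$, add a vertex $u_j$, the arc $(u_j,o,\id)$ and the slider $L_2(u_j,o)$. This adds two vertices and five arcs. The slider forces $r_2(u_j)=0$. By ($*$), the reading $r_1(u_j)$ is free and determines $m_{u_j}$.

\ref{it:add} Add a vertex $u$, the arc $(u,o,\id)$, and the sliders $L_i(u,v)$ and $L_j(u,v')$. By ($*$), each motion of the old machine that vanishes on the ground extends uniquely. The extension has $r_h(u)=-r_i(u)-r_j(u)=-r_i(v)-r_j(v')$.

\ref{it:mult} Add a vertex $u$, the arcs $(u,g_l,\id)$ and $(u,g_l,\gamma)$, and the slider $L_1(u,v)$. As $m_{g_l}=0$, the two arcs say that
\[
\langle p_u-p_{g_l},m_u\rangle=0\qquad\text{and}\qquad\langle p_u-\gamma p_{g_l},m_u\rangle=0 .
\]
Given the first equation, the second is equivalent to $\langle p_{g_l}-\gamma p_{g_l},m_u\rangle=0$. By \eqref{eq:chord}, this reads
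\begin{equation}\label{eq:mult}
\alpha(p_{g_l})\,r_1(u)+\beta(p_{g_l})\,r_2(u)=0 .
\end{equation}
So the new constraints prescribe $r_1(u)=r_1(v)$ and $r_2(u)=\sigma(p_{g_l})\,r_1(v)$. By ($*$), each motion of the old machine that vanishes on the ground again extends uniquely.
\end{proof}

\begin{prop}\label{prop:machine}
Given a program $f_1,\dots,f_s$, one can construct in polynomial time a machine with $O(s+k)$ vertices in which every $f_a$ is held in position $1$ by a vertex outside the ground.
\end{prop}
\begin{proof}
Start from Lemma~\ref{lem:steps}\ref{it:input}. Applying Lemma~\ref{lem:steps}\ref{it:add} with $v'=o$ and $f'=0$ changes the sign of a held form and moves it to either of the other two positions. There are three positions, so at most three such steps place $f$ or $-f$, as we choose, in any position that we choose. To obtain $f_a\pm f_b$, place $-f_a$ in position $2$ and $\mp f_b$ in position $3$, and apply Lemma~\ref{lem:steps}\ref{it:add}. To obtain $x_lf_a$, apply Lemma~\ref{lem:steps}\ref{it:mult} and move the result to position $1$. Each term of the program costs a bounded number of vertices.
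\end{proof}

\section{Symmetry groups of wallpaper type}\label{sec:main}

\subsection{The main theorem and its consequences}
\begin{thm}[Main theorem]\label{thm:main}
Let $\cS$ be a group of isometries of $\R^3$ of wallpaper type. There is a finite set $F\subset\cS$ and a polynomial-time algorithm that does the following. Given a program of length $s$ computing an $M\times N$ matrix $T$ over $\Z[x_1,\dots,x_k]$, it outputs a loopless $\cS$-gain graph $G$, with gains in $F$ and $n=O(s+k+M)$ vertices, and a partition $A(G)=C\cup\{e_1,\dots,e_M\}$, such that
\begin{enumerate}
\item $C$ is independent in $\cM(G)$ and $|C|=3n-c-N$, and
\item matching $e_j$ with the $j$th row of $T$ is an isomorphism from the contraction $\cM(G)/C$ to the row matroid of $T$.
\end{enumerate}
In particular, $\dof(G)=N-\rank T$. If $T$ is square, then $G$ has exactly $3n-c$ arcs, and it is generically rigid if and only if $\det T\ne0$.
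\end{thm}

We postpone the proof to Section~\ref{sec:proof} and first draw some conclusions. The following lemma shows that parallel arcs are not the source of the difficulty.

\begin{lemma}\label{lem:simple}
From a loopless gain graph $G$ on at least four vertices, one can construct in polynomial time a gain graph $G'$ whose underlying graph is simple, with $\dof(G')=\dof(G)$ and $3|V(G')|-|A(G')|=3|V(G)|-|A(G)|$.
\end{lemma}
\begin{proof}
Treat each arc $(u,v,\delta)$ of $G$ as follows. Delete it, and add three new vertices $a_1,a_2,a_3$, joined to each other by arcs of gain $\id$. Add the arcs $(a_i,u,\id)$ and $(a_i,v,\delta)$ for $i=1,2,3$. Finally, add the arc $(a_1,z,\id)$ for some $z\in V(G)\setminus\{u,v\}$. One arc has been replaced by three vertices and ten arcs, and the resulting graph is simple.

The first nine arcs form two tetrahedra with a common face. They hold if and only if some infinitesimal isometry takes the values $m_u,\bar\delta m_v,m_{a_1},m_{a_2},m_{a_3}$ at the points $p_u,\delta p_v,p_{a_1},p_{a_2},p_{a_3}$. An infinitesimal isometry with the first two of these values exists if and only if \eqref{eq:motion} holds for $(u,v,\delta)$. It is then unique up to adding an infinitesimal rotation about the line through $p_u$ and $\delta p_v$. For generic $p$, the velocity of a nonzero such rotation at $p_{a_1}$ is not orthogonal to $p_{a_1}-p_z$, so the tenth arc selects exactly one solution. Thus restriction is an isomorphism from the infinitesimal motions of $G'$ to those of $G$.
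\end{proof}

To speak of algorithms, we need a way to write down gains. Every layer group consists of rational affine maps in a suitable affine coordinate system, and we take gains to be given in that form.

\begin{cor}\label{cor:equiv}
Fix one of the 73 layer groups $\cS$ of wallpaper type, for instance a wallpaper group other than $p1$. Deciding whether an $\cS$-gain graph is generically rigid in $\R^3$ is equivalent, under polynomial-time many-one reductions, to deciding whether a square symbolic matrix is nonsingular. This remains true for gain graphs with exactly $3n-c$ arcs whose underlying graph is simple and whose gains lie in a fixed finite set.
\end{cor}
\begin{proof}
Theorem~\ref{thm:main} and Lemma~\ref{lem:simple} reduce nonsingularity to rigidity for the restricted class of gain graphs.

For the converse, let $x=Px'+a$ be an affine change of coordinates in which each $\delta\in\cS$ becomes a rational affine map $\delta'$, and put $\mu_v:=P^{\mathsf T}m_v$. Since $\bar\delta$ is orthogonal, equation \eqref{eq:motion} for the arc $(u,v,\delta)$ becomes
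\[
(p'_u-\delta'p'_v)^{\mathsf T}\bigl(\mu_u-(\bar\delta')^{-\mathsf T}\mu_v\bigr)=0 .
\]
After clearing denominators, the coefficient matrix is a symbolic matrix $T$, say of size $M\times N$, in the coordinates of $p'$. We must decide whether $\rank T\ge r$, where $r$ is the rank of a rigid gain graph on $n$ vertices. (For $n\ge4$ we have $r=3n-c$, and the three remaining values are constants.) We may assume $r\le M$. Let $U$ and $W$ be matrices of new indeterminates of sizes $M\times(M-r)$ and $(N-r)\times N$. Then $\rank T\ge r$ if and only if
\[
\begin{pmatrix}T&U\\W&0\end{pmatrix}
\]
is nonsingular.
\end{proof}

In Laman's theorem and its planar symmetric versions, a flexible graph with the right total number of edges has a subgraph that violates a count. Such a subgraph is a short proof of flexibility. The covers in \cite{CJT} play the same role in Theorem~\ref{thm:known}.

\begin{cor}\label{cor:KI}
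Let $\cS$ be any group of wallpaper type. Suppose that, for each finite $F\subset\cS$, the generically flexible $\cS$-gain graphs with gains in $F$ and $3n-c$ arcs have certificates of flexibility that can be checked in polynomial time. Then $\mathsf{NEXP}\not\subseteq\mathsf{P}/\mathrm{poly}$, or the permanent has no arithmetic formulas of polynomial size.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:main}, the hypothesis places the set of singular square symbolic matrices in $\mathsf{NP}$. Apply Theorem~\ref{thm:KI}.
\end{proof}

The next consequence involves no complexity theory.

\begin{cor}\label{cor:minors}
Let $\cS$ be of wallpaper type. Every matroid representable over $\Q$ is a minor of $\cM(G)$ for some $\cS$-gain graph $G$. For every $d$ and every graph $J$, the generic $d$-dimensional rigidity matroid of $J$ is a minor of $\cM(G)$ for an $\cS$-gain graph $G$ with $O(d\,|E(J)|)$ vertices.
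\end{cor}
\begin{proof}
For the first claim, apply Theorem~\ref{thm:main} to an integer matrix. For the second, we may assume that $J$ has no isolated vertices. The row of the rigidity matrix of $J$ indexed by an edge $uv$ is the linear form $\sum_{i=1}^d(x_{u,i}-x_{v,i})(y_{u,i}-y_{v,i})$. A program can compute it in $O(d)$ steps.
\end{proof}

\begin{ex}\label{ex:commutator}
Take $N=M=1$ and $k=2$, and consider the program
\[
y,\qquad x_1y,\qquad x_2(x_1y),\qquad x_2y,\qquad x_1(x_2y),\qquad x_1(x_2y)-x_2(x_1y),
\]
whose last term is designated. It computes the zero matrix. The gain graph $G$ given by Theorem~\ref{thm:main} has $3n-c$ arcs, and it has one degree of freedom because multiplication is commutative. If one of the four multiplications is moved to a third anchor, the matrix becomes nonzero and the gain graph becomes minimally generically rigid.
\end{ex}

\subsection{Proof of the main theorem}\label{sec:proof}

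\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G_0$ be the machine given by Proposition~\ref{prop:machine}. For $j=1,\dots,M$, let $v_j$ be a vertex outside the ground that holds $(Ty)_j$ in position $1$. Form $G$ from $G_0$ by adding the $M$ sliders $L_1(o,v_j)$. Let $e_j$ be the closing arc of the $j$th slider, and let $C$ consist of all other arcs of $G$. The graph $G$ is loopless and has $O(s+k+M)$ vertices. Its gains lie in the finite set $F$ consisting of $\id,\tau_1,\tau_2,\tau_3,\gamma$ and the gains of $B$.

Let $G_1$ be the gain graph with vertex set $V(G)$ and arc set $C$. It arises from $G_0$ by adding $M$ vertices and $3M$ arcs. By Lemma~\ref{lem:slider}, each infinitesimal motion of $G_0$ extends uniquely to $G_1$ when $p$ is generic. So $G_1$ is a machine, which proves (1).

Now let $p$ be generic. The contraction $\cM(G)/C$ is represented by the rows of $R(G,p)$ indexed by $e_1,\dots,e_M$, regarded as linear functionals on $\ker R(G_1,p)$. These functionals vanish on the trivial motions. By \eqref{eq:split}, we may therefore restrict them to $K(G_1,p)$, which $m\mapsto y(m)$ identifies with $\R^N$. By Lemma~\ref{lem:slider}, the functional indexed by $e_j$ is
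\[
r_1(v_j)-r_1(o)=\bigl(T(\sigma(p))\,y(m)\bigr)_j .
\]
Thus $\cM(G)/C$ is the row matroid of the real matrix $T(\sigma(p))$. By \eqref{eq:dominant}, the minors of $T(\sigma(p))$ that vanish are exactly those that vanish identically in $T$. This proves (2).

Finally, $\rank\cM(G)=|C|+\rank T=3n-c-N+\rank T$, and the remaining statements follow.
\end{proof}

\subsection{Non-commuting coordinates}
The algorithm of \cite{Alg} uses the fact that, without symmetry, the rank of the three-dimensional rigidity matrix is unchanged when the coordinates are taken from a suitable skew field. Under wallpaper symmetry, the rank can already grow when one coordinate of each of two joints is replaced by a $2\times2$ matrix.

To make this precise, fix a placement $p$, a vector $\nu\in\R^3$, and two vertices $g_1,g_2$. Move $g_l$ to $p_{g_l}+z_l\nu$ for $l=1,2$. Each entry of the orbit rigidity matrix then has the form $a_0+a_1z_1+a_2z_2$. Given $2\times2$ matrices $Z_1,Z_2$, let $R(G,p;Z_1,Z_2)$ be the matrix obtained by replacing each such entry by the block $a_0I+a_1Z_1+a_2Z_2$.

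\begin{prop}\label{prop:blowup}
Let $\cS$ be of wallpaper type, and let $G$ be the generically flexible gain graph of Example~\ref{ex:commutator}, with anchors $g_1,g_2$. There is a coordinate vector $\nu$ such that the rows of $R(G,p;Z_1,Z_2)$ are linearly independent for generic $p,Z_1,Z_2$.
\end{prop}
\begin{proof}
Since $\sigma$ is nonconstant, we can choose a coordinate vector $\nu$ so that $z\mapsto\sigma(p_{g_l}+z\nu)$ is a nonconstant M\"obius transformation for generic $p$. The matrix has $2(3n-c)$ rows and $6n$ columns, so we must show that its kernel has dimension at most $2c$. We regard a kernel vector as assigning to each vertex a velocity in $\R^3\otimes\R^2$. Readings then take values in $\R^2$.

No anchor occurs in $B$, so the restriction of a kernel vector to $B$ lies in the $2c$-dimensional space of trivial motions tensored with $\R^2$. It suffices to show that a kernel vector vanishing on $B$ is zero.

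The three arcs joining $g_l$ to $B$ give a $6\times6$ system for the velocity of $g_l$. This system is invertible when $Z_l=0$, and hence for generic $Z_l$. So the kernel vector vanishes on the whole ground. In the same way, ($*$) remains valid for the arcs $(u,g_l,\id)$. No slider has an anchor as an end, so Lemma~\ref{lem:slider} applies unchanged. The proof of Lemma~\ref{lem:steps} therefore goes through, with \eqref{eq:mult} now giving $r_2(u)=\Sigma_l\,r_1(u)$. Here $\Sigma_l$ is the above M\"obius transformation evaluated at $Z_l$. The kernel vector is thus determined by its input $y\in\R^2$, and the last slider imposes
\[
(\Sigma_1\Sigma_2-\Sigma_2\Sigma_1)\,y=0 .
\]
A M\"obius transformation acts birationally on $2\times2$ matrices, so $(\Sigma_1,\Sigma_2)$ is a generic pair. The commutator of a generic pair of $2\times2$ matrices is invertible, and hence $y=0$.
\end{proof}

\section{Conclusion}

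We have shown that adding one dimension changes the nature of symmetry-forced rigidity. For the groups $p2$, $p3$, $p4$ and $p6$, rigidity in the plane is governed by a count \cite{Bernstein}. For the trivial group, rigidity in space is governed by Theorem~\ref{thm:known}. For the same four groups acting on space, the rigidity matroids contain the row matroids of all symbolic matrices, and testing rigidity is exactly as hard as SDIT. The obstacle to a three-dimensional version of the planar theory is thus more than the lack of a Hadamard factorization. Any efficiently checkable characterization, found by any method, would also certify the vanishing of arbitrary symbolic determinants.

The following questions remain open.

\begin{itemize}
\item What happens for the seven layer groups listed in Example~\ref{ex:groups}, and in particular for $p1$? Sliders are still available, but the horizontal segments within an orbit have constant slope, so Lemma~\ref{lem:steps}\ref{it:mult} has no evident replacement.
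\item Does Theorem~\ref{thm:known} extend to finite groups, or to groups with one direction of translation, such as helical groups? Our method of addition needs translations in two independent directions, so it says nothing about these cases.
\item The degree of an anchor grows with the number of times its variable is used. For groups of wallpaper type, is generic rigidity decidable in deterministic polynomial time for gain graphs of bounded degree?
\item Is there an analogue of Corollary~\ref{cor:equiv} for generic symmetry-forced global rigidity?
\end{itemize}

\end{document}
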